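\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,dsfont,enumerate}
\usepackage{hyperref}
\usepackage[all,cmtip]{xy}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\one}{\mathds{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\CHn}{\overline{\operatorname{CH}}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\ide}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introthm}{Theorem}

\begin{document}

\title[The section property for Cynk--Hulek and Schreieder varieties]
{A direct proof of the section property for Cynk--Hulek varieties and Schreieder varieties}
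\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Cynk--Hulek Calabi--Yau variety or a Schreieder variety. Laterveer and Vial showed that numerical cycle classes on the powers of $X$ lift multiplicatively to the Chow ring, compatibly with Chern classes, and that products of cycles of positive codimension on $X$ are detected by cohomology. This note gives a shorter proof, which uses neither O'Sullivan's theorem on symmetrically distinguished cycles nor an analysis of the fixed loci met during the construction of $X$. A toric local model yields the multiplication table of the motive of $X$, and the double commutant theorem yields the lifts.
\end{abstract}

\maketitle

\section*{Introduction}

Cynk and Hulek \cite{CH}, who were interested in modularity, and Schreieder \cite{Sch}, who was interested in prescribing Hodge numbers, were led to the same kind of variety. One takes $n$ complex curves, each a cyclic cover of $\PP^1$, divides their product by a finite abelian group $G$, and resolves the singularities:
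\[\xymatrix{
 & Y=C_1\times\cdots\times C_n \ar[d] & \\
X \ar[r]^-{f} & \bar X=Y/G \ar[r] & P=(\PP^1)^n .
}\]
The definitions are recalled in Section \ref{s:var}. Write $\CH^*$ for the Chow ring with rational coefficients and $\CHn^*$ for its quotient by numerical equivalence. Our purpose is to give a simple proof of the main theorem of Laterveer and Vial \cite[Theorem 4.1]{LV}:

\begin{introthm}[Theorem \ref{t:main}]
Let $X$ be a Cynk--Hulek variety or a Schreieder variety, of dimension $n$. For every $m\geq1$, the projection $\CH^*(X^m)\to\CHn^*(X^m)$ has a section, as graded $\QQ$-algebras, with the Chern classes of $X^m$ in its image.

If $n\geq2$, the projection is moreover injective on the subalgebra $R^*(X)\subseteq\CH^*(X)$ generated by the divisors, the Chern classes, and all products of two cycles of positive codimension. In particular, $R^*(X)$ injects into cohomology.
\end{introthm}

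This is an analogue of the Beauville--Voisin theorem for K3 surfaces \cite{BV}. The second theorem of \cite{LV} comes out of the same argument:

\begin{introthm}[Theorem \ref{t:mck}]
Every Cynk--Hulek variety and every Schreieder variety has a Chow--K\"unneth decomposition that is self-dual and multiplicative.
\end{introthm}

The proof in \cite{LV} has three layers. The first is O'Sullivan's theorem on symmetrically distinguished cycles \cite{OS}. The second is the theory of markings of Fu and Vial \cite{FV}, with its stability results for blow-ups, blow-downs and cyclic quotients. The third consists of three inductions, one for each construction, which carry a marking and the motives of the fixed loci through every step. We replace these layers by two observations.

The first observation is geometric. Locally over $P$, the whole construction is pulled back from a toric one. It follows, without computing any fixed locus or any fan, that the preimage $E\subset X$ of the branch divisor is stratified by open subsets of affine spaces. This gives a decomposition $\h(X)=L\oplus T$, where $L$ is a sum of Lefschetz motives, together with the multiplication table
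\[ \CH^*(L)=\QQ\oplus I,\qquad I\cdot I\subseteq I,\qquad I\cdot T=0,\qquad T\cdot T\subseteq\one(-n)\subseteq L. \]
Here $I$ is the ideal of classes supported on $E$. The table alone proves the statement on $R^*(X)$ and Theorem \ref{t:mck}.

The second observation is linear algebra. Let $M=\bigoplus\h^1(C_i)$. The endomorphisms of $M$ and the permutations generate a semisimple algebra acting on $M^{\otimes k}$. For our curves, the double commutant theorem shows that this algebra contains the projector onto the algebraic cohomology classes. The cycles in the image of that projector are the required lifts. Besides standard intersection theory and Hodge theory, the proof needs only the three results listed in \S\ref{ss:classical}.
\medskip

Several ingredients have appeared before. The additive decompositions of $\h(\bar X)$ and $\h(X)$ are due to Laterveer and Vial, and for $\bar X$ we keep their argument. Xu \cite[Theorem 1.1]{Xu} has recently studied Chow--K\"unneth decompositions of cyclic covers, and lists the existence of a multiplicative one for Cynk--Hulek varieties among the consequences \cite[Example 2.4]{Xu}. That theorem does not provide sections, but its proof uses the fact that classes supported on the branch divisor annihilate the non-invariant part of the motive. Proposition \ref{p:table}(ii) is the same fact for the map $X\to P$. Toric methods were used by Burek \cite{Bu} to extend the Cynk--Hulek construction, and the K\"unneth argument in \S\ref{ss:table} is the usual one for linear varieties \cite{To}. Finally, lifting projectors inside an explicit algebra of correspondences is the method of Ancona \cite{An}; see also Moonen \cite{Mo}. Ancona's algebra has one more generator than ours, and its faithfulness is deduced in \cite{An} from \cite{OS}. Omitting that generator makes semisimplicity evident, so that the idempotent argument of \cite[Proposition 3.5(iv)]{An}, given there for $k=1$, applies to every $k$.
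\medskip

\noindent\textbf{Conventions.} Varieties are complex, coefficients are rational, and $\h$ is the contravariant Chow motive. For a motive $Q$ we put $\CH^j(Q)=\Hom(\one(-j),Q)$. A \emph{Tate motive} is a finite direct sum of motives $\one(-j)$. Direct summands of Tate motives are Tate. If $L$ is Tate, then
\begin{equation}\label{e:tate}
\CH^*(L)=\CHn^*(L),\qquad \CH^*(Q\otimes L)=\CH^*(Q)\otimes\CH^*(L),
\end{equation}
and the second formula also holds for $\CHn^*$. Intersection products, pull-backs, the projection formula and correspondences are available for quotients of smooth projective varieties by finite groups, and $\h(Y/G)=\h(Y)^G$ as algebras \cite[Examples 8.3.12, 16.1.13, 17.4.10]{Fu}.

\section{The varieties}\label{s:var}

\subsection{The quotient}\label{ss:quot}
Let $\mu$ be the group of $N$-th roots of unity. We consider smooth projective curves $C_1,\dots,C_n$ with an action of $\mu$ and a base point $o_i$, in one of two situations:
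\begin{enumerate}[(a)]
\item $N=2$, the $C_i$ are elliptic curves with origin $o_i$, and $\mu$ acts by $\pm1$;
\item $N=3^c$, each $C_i$ is the smooth model of $y^2=x^N+1$, the point $o_i$ is at infinity, and $\mu$ acts by scaling $x$.
\end{enumerate}
In both cases $C_i/\mu\cong\PP^1$, and this cover is totally ramified over each of its branch points. The point $o_i$ is fixed by $\mu$ and by the (hyper)elliptic involution. Put $Y=C_1\times\cdots\times C_n$, $\Gamma=\mu^n$ and $P=Y/\Gamma=(\PP^1)^n$. For an integer $a$ with $n/2<a\leq n$, let
\[ G=\{(\zeta_1,\dots,\zeta_n)\in\Gamma:\ \zeta_1\cdots\zeta_a=\zeta_{a+1}\cdots\zeta_n\},\qquad \bar X=Y/G. \]
All we need to know about $G$ is that, if $\mu_{(i)}$ denotes the $i$-th factor of $\Gamma$, then
\begin{equation}\label{e:G}
\Gamma=G\cdot\mu_{(i)}\quad\text{for every }i.
\end{equation}
Let $P^\circ\subset P$ be the set of points none of whose coordinates is a branch point. It is an open subset of $\Af^n$, and $\Gamma$ acts freely on the part of $Y$ above it. Let $Z\subset\bar X$ be the preimage of $P\setminus P^\circ$. A point of $Y$ above $Z$ is fixed by some $\mu_{(i)}$, so \eqref{e:G} shows that
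\begin{equation}\label{e:Z}
\Gamma\text{ fixes }Z\text{ pointwise}.
\end{equation}

\subsection{The resolutions}\label{ss:res}
As in \cite{LV}, the varieties we study are the explicit smooth projective models of $\bar X$ built in \cite{CH} and \cite{Sch}. They are obtained by adding one curve at a time. Given the model $X_k$ for the first $k$ curves, $X_{k+1}$ is a resolution of $(X_k\times C_{k+1})/\langle\gamma\rangle$, for a suitable $\gamma\in G$ of order $N$.

The \emph{Cynk--Hulek varieties} have $a=n$ and $N=2$ or $3$. The singularities of the quotient are transversally of type $A_1$, $A_2$ or $\frac13(1,1,1)$, and $X_{k+1}$ is the blow-up of the singular locus \cite[proofs of Propositions 2.1 and 3.1]{CH}.

The \emph{Schreieder varieties} arise in case (b), for any $a$ and $c$. For $\eta=\gamma^{N/3},\gamma^{N/9},\dots,\gamma$ in turn, one blows up the fixed locus of $\eta$, blows up the new fixed locus of $\eta$, and divides by $\eta$ \cite[\S8]{Sch}.

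Let us carry along the curves not yet used as passive factors. Then in all cases $X$ is obtained from $Y$ by a finite sequence of the following operations on $\Gamma$-varieties over $P$:
\begin{enumerate}[(O1)]
\item divide by a subgroup of $G$;
\item blow up the reduced fixed locus of an element of $G$ that acts non-trivially;
\item blow up the reduced singular locus.
\end{enumerate}
The subgroups used in (O1) generate $G$. This description and the smoothness of $X$ are all that we retain from the constructions. No centre of blow-up meets the preimage of $P^\circ$, so we get a morphism $f\colon X\to\bar X$ which is an isomorphism over $\bar X\setminus Z$. We put
\[ E=f^{-1}(Z),\qquad U=X\setminus E, \]
and note that $U\to P^\circ$ is \'etale.

\section{Distinguished cycles on products of curves}\label{s:dist}

In this section we lift the algebraic cohomology classes on products of the $C_i$ to cycles, compatibly with tensor products and contractions. The projectors $o_i\times C_i$ and $C_i\times o_i$ give a decomposition
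\[ \h(C_i)=\one\oplus M_i\oplus\one(-1). \]
We put $M=\bigoplus_iM_i$. Its cohomology is $V=\bigoplus_iV_i$, where $V_i=H^1(C_i)$.

\subsection{Three classical results}\label{ss:classical}
\begin{enumerate}[(R1)]
\item (Weil; see \cite[\S3]{Sc}.) The algebra $\End(M)$ is anti-isomorphic to $\End(\prod_i\operatorname{Jac}C_i)\otimes\QQ$. In particular it is finite-dimensional and semisimple, and it acts faithfully on $V$.
\item (Kimura \cite[\S\S4--7]{Ki}.) Motives of products of curves are finite-dimensional. Consequently, a direct summand of $M^{\otimes k}$ with zero cohomology is zero.
\item (Tate, Imai \cite{Im}.) On a product of complex elliptic curves, every Hodge class is a polynomial in divisor classes.
\end{enumerate}

\subsection{The projector onto the algebraic classes}
Let $\Alg_k\subseteq V^{\otimes k}$ be the image of $\CH^*(M^{\otimes k})$; it is zero for odd $k$. The intersection form on $V^{\otimes k}$ is, up to sign, a tensor power of the polarization of $V$. It is therefore definite on rational Hodge classes, and in particular on $\Alg_k$. Hence $\CHn^*(M^{\otimes k})=\Alg_k$, and there is an orthogonal projector of $V^{\otimes k}$ onto $\Alg_k$.

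Let $\cA_k\subseteq\End(M^{\otimes k})$ be the subalgebra generated by $\End(M)^{\otimes k}$ and the permutations of the factors. Thus $\cA_1=\End(M)$.

\begin{lemma}\label{l:proj}
The algebra $\cA_k$ acts faithfully on $V^{\otimes k}$, and it contains a central idempotent $e_k$ that acts as the orthogonal projector onto $\Alg_k$.
\end{lemma}

\begin{proof}
The algebra $\cA_k$ is a quotient of the skew group algebra $\cA_1^{\otimes k}\rtimes\mathfrak S_k$, so it is semisimple by (R1) and Maschke's theorem. The kernel of its action on $V^{\otimes k}$ is therefore generated by an idempotent, which is zero by (R2).

Let $\cA_k'$ be the commutant of $\cA_k$ in $\End(V^{\otimes k})$. It consists of the symmetric tensors in $(\cA_1')^{\otimes k}$, so it is spanned by the $z^{\otimes k}$ with $z\in\cA_1'$. Such a $z$ preserves each $V_i$. We claim that $z^{\otimes k}$ preserves $\Alg_k$.

In case (a), (R3) shows that $\Alg_k$ is spanned by permutations of tensor products of elements of $\Alg_2$, so we may assume $k=2$. By duality, $\Alg_2$ is spanned by the classes $(1\otimes r)\delta_i$, where $r\in\cA_1$ and $\delta_i\in V_i\otimes V_i$ is the middle K\"unneth component of the diagonal of $C_i$. As $\delta_i$ spans the line $\wedge^2V_i$ and $z$ commutes with $r$, the map $z\otimes z$ multiplies $(1\otimes r)\delta_i$ by $\det(z|_{V_i})$.

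In case (b), the forms $x^{j-1}dx/y$ with $1\leq j\leq(N-1)/2$, together with their conjugates, show that a generator of $\mu$ acts on $V_i$ with distinct eigenvalues. Hence $z|_{V_i}$ is a polynomial in that generator. So $z\in\cA_1$, and $z^{\otimes k}$ is induced by a correspondence. This proves the claim.

Thus both $\cA_k$ and $\cA_k'$ preserve $\Alg_k$. Since $\cA_k$ is stable under transposition, both are stable under taking adjoints, so both commute with the orthogonal projector onto $\Alg_k$. By the double commutant theorem, that projector lies in the centre of $\cA_k$.
\end{proof}

\subsection{The lifts}

\begin{proposition}\label{p:lift}
The graded subspaces $D_k:=e_k\CH^*(M^{\otimes k})$, $k\geq0$, have the following properties:
\begin{enumerate}[(i)]
\item $D_k$ is stable under $\cA_k$ and maps isomorphically to $\CHn^*(M^{\otimes k})$;
\item $D_l\otimes D_k\subseteq D_{l+k}$;
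\item $(\epsilon\otimes\ide)D_{2+k}\subseteq D_k$ for every morphism $\epsilon\colon M^{\otimes2}\to\one(-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Stability holds because $e_k$ is central. If $k$ is odd, then $e_k=0$. If $k$ is even, lift a basis of $\Alg_k$ and its dual basis to cycles. These define morphisms
\[ \one(-k/2)^{\oplus d}\to e_kM^{\otimes k}\to\one(-k/2)^{\oplus d},\qquad d=\dim\Alg_k, \]
whose composite is the identity. The complementary summand of $e_kM^{\otimes k}$ has no cohomology, so it vanishes by (R2). Hence $D_k\cong\Alg_k$.

For the other two properties, we first show that
\begin{equation}\label{e:ee}
(e_l\otimes\ide)\circ e_{l+k}=e_l\otimes e_k .
\end{equation}
Both sides lie in $\cA_{l+k}$, so this can be checked in cohomology. There the left side is a product of commuting orthogonal projectors, hence the orthogonal projector onto $(\Alg_l\otimes V^{\otimes k})\cap\Alg_{l+k}$. This space equals $\Alg_l\otimes\Alg_k$. Indeed, if $(a_s)$ is a basis of $\Alg_l$ and $\sum a_s\otimes v_s$ is algebraic, then pairing with the dual basis shows that each $v_s$ is algebraic. This proves \eqref{e:ee}.

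(ii) By \eqref{e:ee} and centrality, $e_{l+k}\circ(e_l\otimes e_k)=e_l\otimes e_k$.

(iii) In cohomology, $\epsilon$ is the pairing with an algebraic class, so $\epsilon\circ e_2=\epsilon$ there. The same equality holds for Chow motives by (R1), since $\Hom(M^{\otimes2},\one(-1))=\End(M)$ by duality. For $\alpha\in D_{2+k}$, formula \eqref{e:ee} now gives
\[ (\epsilon\otimes\ide)\alpha=(\epsilon\otimes\ide)(e_2\otimes\ide)e_{2+k}\,\alpha=(\epsilon\otimes e_k)\alpha\in D_k. \qedhere\]
\end{proof}

\section{The motive of $\bar X$}\label{s:bar}

The following lemma is well known. Its second part amounts to the vanishing of the modified diagonal of a hyperelliptic curve \cite{GS}.

\begin{lemma}\label{l:curve}
We have $\h(C_i)^\mu=\one\oplus\one(-1)$ and $M_i^\mu=0$. The multiplication $M_i\otimes M_i\to\h(C_i)$ is a morphism $\epsilon_i\colon M_i\otimes M_i\to\one(-1)$ followed by $[o_i]\colon\one(-1)\to\h(C_i)$.
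\end{lemma}

\begin{proof}
Let $H$ be a finite group of automorphisms of $C_i$ that fixes $o_i$ and has quotient $\PP^1$. Pulling back the diagonal of $\PP^1$ shows that the averaging projector of $H$ equals $o_i\times C_i+C_i\times o_i$. For $H=\mu$, this is the first assertion. For the (hyper)elliptic involution, it says that the involution acts as $-1$ on $M_i$ and as $+1$ on the other two summands. Hence the multiplication sends $M_i\otimes M_i$ into $\one\oplus\one(-1)$. The component in $\one$ vanishes, because the projection to $\one$ is restriction to $o_i$, which is multiplicative and kills $M_i$.
\end{proof}

Define $T=(M_1\otimes\cdots\otimes M_n)^G$, and let $\epsilon_T\colon T\otimes T\to\one(-n)$ be the restriction of $\bigotimes_i\epsilon_i$. Let $o\in\CH^n(P)$ be $N^{-n}$ times the class of a point. We also write $o$ for its pull-backs to $\bar X$ and $X$.

\begin{proposition}[\emph{cf.} {\cite[Proposition 3.6]{LV}}]\label{p:bar}
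We have $\h(\bar X)=\h(P)\oplus T$, where $\h(P)=\h(\bar X)^\Gamma$ and $T^\Gamma=0$. The multiplication $T\otimes T\to\h(\bar X)$ equals $o\circ\epsilon_T$.
\end{proposition}

\begin{proof}
Expand $\h(Y)=\bigotimes_i(\h(C_i)^\mu\oplus M_i)$. On every term other than $\bigotimes_iM_i$, some $\mu_{(i)}$ acts trivially, so by \eqref{e:G} the $G$-invariants of that term are its $\Gamma$-invariants. The term $\bigotimes_iM_i$ has no $\Gamma$-invariants. This gives the decomposition. The last assertion follows from Lemma \ref{l:curve}, since $o$ pulls back to the class of $(o_1,\dots,o_n)$ on $Y$.
\end{proof}

\section{The motive of $X$}\label{s:main}

We can now prove the two theorems. Throughout this section, $X$ is one of the $n$-dimensional varieties of \S\ref{ss:res}.

\begin{theorem}[Laterveer--Vial]\label{t:main}
\leavevmode
\begin{enumerate}[(1)]
\item For every $m\geq1$, there is a graded subalgebra $D(X^m)\subseteq\CH^*(X^m)$ that contains the Chern classes of $X^m$ and maps isomorphically to $\CHn^*(X^m)$.
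\item If $n\geq2$, the subalgebra $R^*(X)$ generated by the divisors, the Chern classes, and all products of two cycles of positive codimension injects into $\CHn^*(X)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Laterveer--Vial]\label{t:mck}
The variety $X$ has a self-dual multiplicative Chow--K\"unneth decomposition in the sense of \cite{SV}. That is, $\h(X)=\bigoplus_i\h^i$, where $\h^i$ has cohomology $H^i(X)$, transposition exchanges the projectors onto $\h^i$ and $\h^{2n-i}$, and multiplication sends $\h^i\otimes\h^j$ into $\h^{i+j}$.
\end{theorem}

\subsection{A toric model for the boundary}

\begin{lemma}\label{l:toric}
The closed set $E$ has a finite filtration by closed subsets whose successive differences are isomorphic to open subsets of affine spaces.
\end{lemma}

\begin{proof}
A \emph{chart} for $C_i$ is an open set $W\subset\PP^1$ with an \'etale map $u\colon W\to\Af^1$, such that over $W$ the curve $C_i$ is given by $t^N=u$, with $\mu$ acting on $t$ by a faithful character. The zeros of $u$ are then the branch points in $W$. Every point $b\in\PP^1$ lies in a chart. Indeed, Kummer theory gives such an equation for the function field, and we may replace $u$ by $u^kw^N$, with $k$ prime to $N$ and $w\in\C(\PP^1)^\times$. If $b$ is a branch point, then $\operatorname{ord}_bu$ is prime to $N$, and we can make $u$ a uniformizer. Otherwise $N$ divides $\operatorname{ord}_bu$, and we can make $u$ a unit with $du\neq0$ at $b$. In both cases $t^N=u$ is smooth over a neighbourhood of $b$, so it agrees there with $C_i$.

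Let $W\subset P$ be a product of charts, with its \'etale map $W\to\Af^n$. Then $Y|_W$ is the pull-back of
\[ Y'=\Af^n\to\Af^n,\qquad (t_1,\dots,t_n)\mapsto(t_1^N,\dots,t_n^N), \]
and $\Gamma$ acts on $Y'$ as the $N$-torsion of the torus $\Gm^n$. Apply to $Y'$ the sequence of operations that produces $X$ from $Y$, and call the result $X'\to\Af^n$. The operations (O1)--(O3) commute with \'etale base change, so
\[ X|_W=W\times_{\Af^n}X' . \]
The torus commutes with $\Gamma$, so it preserves all the centres and acts at every stage. It has a dense orbit in $X'$. The normalization of $X'$ is thus a toric variety, and $X'$ has finitely many orbits.

For $\emptyset\neq B\subseteq\{1,\dots,n\}$, let $O_B$ be the orbit in the base $\Af^n$ where exactly the coordinates in $B$ vanish. Its stabilizer is $\Gm^B\cdot\Gamma$, which equals $\Gm^B\cdot G$ by \eqref{e:G}. Let $O\subset X'$ be an orbit above $O_B$. After a choice of base points, $O\to O_B$ is a surjection of tori. As $G$ acts trivially on $X'$, its kernel is a quotient of $\Gm^B$, hence a torus. So the surjection splits, and $O\cong O_B\times\Gm^r$ over $O_B$ for some $r\geq0$.

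Finally, stratify the $i$-th copy of $\PP^1$ by one non-empty chart containing no branch point and the finitely many remaining points. Give $P$ the product stratification. A stratum $\Sigma\subset P\setminus P^\circ$ is open in an affine space, lies in a product of charts, and maps into a single $O_B$ with $B\neq\emptyset$. So its preimage in $X$ is a disjoint union of pieces $\Sigma\times\Gm^r$, one for each orbit above $O_B$. Ordering all the pieces by $\dim\Sigma$, and then by $r$, gives the filtration.
\end{proof}

\subsection{The multiplication table}\label{ss:table}
Since $f_*f^*=\ide$, the algebra $\h(\bar X)$ is a direct summand of $\h(X)$. Let $K$ be the complementary summand, cut out by $\kappa=\ide-f^*f_*$. By Proposition \ref{p:bar},
\[ \h(X)=L\oplus T,\qquad\text{where } L:=\h(P)\oplus K. \]
Let $I=\ker(\CH^*(X)\to\CH^*(U))$ be the ideal of classes supported on $E$.

\begin{proposition}\label{p:table}
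\leavevmode
\begin{enumerate}[(i)]
\item The motive $L$ is Tate, and $\CH^*(L)=\QQ\cdot1\oplus I$. The ideal $I$ contains $o$ and the Chern classes $c_j(X)$, $j>0$.
\item For $a\in I\cap\CH^j(X)$, the morphism $\h(X)\to\h(X)(j)$ of multiplication by $a$ vanishes on $T$.
\item The multiplication $T\otimes T\to\h(X)$ equals $o\circ\epsilon_T$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The map $\CH_*(S)\otimes\CH_*(X)\to\CH_*(S\times X)$ is surjective when $S$ is open in an affine space. By Lemma \ref{l:toric} and the localization sequence, it is surjective for $S=E$. Now $\kappa$ vanishes on $U\times U$, so it is a sum of classes supported on $E\times X$ and on $X\times E$. It is therefore a sum of exterior products. This means that the identity of $K$ factors through a Tate motive. So $K$ is Tate, and so is $L$.

A class $a$ lies in $\CH^*(L)$ if and only if $f_*a$ is $\Gamma$-invariant. If $a\in I$, then $f_*a$ is supported on $Z$, and hence invariant by \eqref{e:Z}. Conversely, the classes in $\CH^*(K)=\ker f_*$ vanish on $U$, and classes of positive codimension on $P$ vanish on $P^\circ\subset\Af^n$. Thus $\CH^*(L)=\QQ\oplus I$ and $o\in I$. Lastly, $U$ is \'etale over $\Af^n$, so its tangent bundle is trivial and $c_j(X)\in I$ for $j>0$.

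(ii) We may assume that $a=g_*[S]$, where $g\colon S\to X$ is a resolution of a subvariety of $E$. Multiplication by $a$ is then $g_*g^*$. By \eqref{e:Z} we have $\gamma\circ f\circ g=f\circ g$ for all $\gamma\in\Gamma$. So $g^*f^*$ factors through the averaging projector of $\Gamma$ on $\h(\bar X)$, which kills $T$.

(iii) This follows from Proposition \ref{p:bar}, as $f^*$ is multiplicative.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
We begin with (2). The cycles of positive codimension form the space $I\oplus\CH^*(T)$. By Proposition \ref{p:table}, the product of two such cycles lies in $I$, and so do the Chern classes of positive degree. Hence $R^j(X)\subseteq I$ for $j\geq2$, and $I$ injects into $\CHn^*(X)$ because $L$ is Tate. For $j=1$, note that $L$ has only even cohomology and $T$ has cohomology only in degree $n\geq2$. So $H^1(X)=0$, and $\CH^1(X)=\CHn^1(X)$.

We turn to (1). The motive $T^{\otimes r}$ is cut out of $M^{\otimes nr}$ by an idempotent of $\cA_{nr}$. By Proposition \ref{p:lift}(i), the space
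\[ D(T^{\otimes r}):=D_{nr}\cap\CH^*(T^{\otimes r}) \]
maps isomorphically to $\CHn^*(T^{\otimes r})$. We have $\h(X^m)=\bigoplus_JT^{\otimes J}\otimes L^{\otimes J^c}$, where $J$ runs over the subsets of $\{1,\dots,m\}$ and $J^c$ is the complement. Define
\[ D(X^m):=\bigoplus_JD(T^{\otimes J})\otimes\CH^*(L)^{\otimes J^c}\ \subseteq\ \CH^*(X^m). \]
By \eqref{e:tate}, this graded subspace maps isomorphically to $\CHn^*(X^m)$. By Proposition \ref{p:table}(i) and the Whitney formula, the summand with $J=\emptyset$ contains $1$ and the Chern classes of $X^m$.

It remains to show that $D(X^m)$ is closed under products. It is spanned by the classes
\[ \pr_J^*\alpha\cdot\prod_{j\notin J}\pr_j^*a_j,\qquad \alpha\in D(T^{\otimes J}),\quad a_j\in\QQ\oplus I . \]
For $a\in I$, multiplication by $\pr_j^*a$ kills such a class if $j\in J$, by Proposition \ref{p:table}(ii). If $j\notin J$, it replaces $a_j$ by $aa_j\in I$. So it preserves $D(X^m)$, and we need only consider products $\pr_J^*\alpha\cdot\pr_{J'}^*\alpha'$, with $\alpha\in D(T^{\otimes J})$ and $\alpha'\in D(T^{\otimes J'})$. Let $J''$ be the symmetric difference of $J$ and $J'$. Proposition \ref{p:table}(iii) gives
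\[ \pr_J^*\alpha\cdot\pr_{J'}^*\alpha'=\pr_{J''}^*\alpha''\cdot\prod_{j\in J\cap J'}\pr_j^*o, \]
where $\alpha''\in\CH^*(T^{\otimes J''})$ is obtained from $\alpha\otimes\alpha'$ by applying $\epsilon_T$ once for each $j\in J\cap J'$. Inside the tensor powers of $M$, this is a succession of permutations and of contractions by the $\epsilon_i$, extended by zero to $M^{\otimes2}$. So $\alpha''\in D(T^{\otimes J''})$ by Proposition \ref{p:lift}. As $o\in I$, the product lies in $D(X^m)$.\qed

\subsection{Proof of Theorem \ref{t:mck}}
There is a unique decomposition $L=\bigoplus_jL^{2j}$ in which $L^{2j}$ is a sum of copies of $\one(-j)$. Put $L^i=0$ for odd $i$, and define
\[ \h^n=L^n\oplus T,\qquad \h^i=L^i\quad(i\neq n). \]
The projector onto $T$ is $f^*\circ(\ide-\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\gamma^*)\circ f_*$, which is its own transpose. The same then holds for the projector onto $L$, and self-duality follows from the uniqueness of the decomposition of $L$. Since $L$ is Tate and $\CH^*(L)$ is a subring, multiplication sends $L^i\otimes L^j$ into $L^{i+j}$. Finally, $L^0$ is the unit, while by Proposition \ref{p:table} multiplication kills $L^i\otimes T$ for $i>0$ and sends $T\otimes T$ into $L^{2n}$.\qed

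\subsection{Final remarks}
Crepancy played no role. Both theorems hold, with the same proof, for every smooth model of $\bar X$ obtained from $Y$ by the operations (O1)--(O3).

Section \ref{s:dist} was needed only for Theorem \ref{t:main}(1). In particular, Theorem \ref{t:main}(2) and Theorem \ref{t:mck} do not depend on finite-dimensionality. Their proofs also apply to the variant of case (a), mentioned at the end of \cite[\S4]{LV}, in which the $C_i$ are arbitrary hyperelliptic curves. Lemma \ref{l:proj}, on the other hand, uses the particular curves of \S\ref{ss:quot}, so for the section in that variant one should still appeal to \cite{OS}.

\end{document}
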